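\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\ootimes}{\otimes\cdots\otimes}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\un}{\mathsf{I}}
\newcommand{\w}{\mathsf{W}}
\DeclareMathOperator{\Q}{Q}
\newcommand{\aQ}{\widetilde{\mathrm{Q}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{center}
{\LARGE Subrank Gaps for Tensors with Large Flattenings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
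\end{center}

\begin{abstract}
Christandl, Gesmundo and Zuiddam proved that a $k$-tensor whose flattenings all have rank at least two has asymptotic subrank at least $c_k=k/(k-1)^{(k-1)/k}$. We study how this gap widens with the flattening ranks, over any field. If all flattenings have rank at least $n$, we prove that the asymptotic subrank is at least $n^{1/(k-1)}$ for $k\le 15$. This is optimal up to a factor of two for every $n$. For arbitrary $k$ we prove the bound $n^{4/(5k)}$, while no exponent larger than $1/(k-1)$ is possible. We also find the exact gap when only the flattenings with few factors on one side are assumed to be large. In particular, for every $k\ge4$, the smallest asymptotic subrank above $1$ of a concise $k$-tensor of large enough dimensions is $c_{\lfloor k/2\rfloor}$. The main proof uses the distances that a point of Strassen's asymptotic spectrum defines between the tensor factors, Borel-fixed points in Grassmannians, and arborescences in directed graphs.
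\end{abstract}

\section{Introduction}

The subrank of a tensor is the size of the largest diagonal tensor that can be obtained from it by linear maps on its factors. Christandl, Gesmundo and Zuiddam \cite{CGZ} determined how slowly the subrank can grow under Kronecker powers, provided that it grows at all. Their extremal example, the W-tensor, has all flattening ranks equal to two. For tensors with larger flattening ranks one expects faster growth, and this paper quantifies that expectation. Our results are the following.
\begin{itemize}
\item If every flattening of a $k$-tensor has rank at least $n$, then its asymptotic subrank is at least $n^{1/(k-1)}$ when $k\le15$, and at least $n^{4/(5k)}$ for every $k$. The exponent $1/(k-1)$ is optimal.
\item If the flattenings with fewer than $r$ factors on one side have large enough rank, where $2\le r\le k/2$, then the constant $c_k$ of \cite{CGZ} can be replaced by $c_{\lfloor k/r\rfloor}$. This is optimal for all $k$ and $r$.
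\item Both gaps hold for partition rank and for every other normalized monotone.
\item As the main tool, we show that a flattening of large rank imposes linear constraints on the values of every spectral point at identity matrices.
\end{itemize}
We now state these results precisely.

\subsection{Subrank and flattening ranks}

Let $\bbK$ be any field and let $T\in\bbK^{n_1}\ootimes\bbK^{n_k}$, with $k\ge3$. We write $T\ge S$ if $S=(\pi_1\ootimes\pi_k)T$ for linear maps $\pi_i$. The \emph{subrank} $\Q(T)$ is the largest $m$ with $T\ge\sum_{x=1}^m e_x\ootimes e_x$. The \emph{asymptotic subrank} is $\aQ(T)=\lim_N\Q(T^{\boxtimes N})^{1/N}$, where $\boxtimes$ denotes the Kronecker product.

For a nonempty proper subset $I\subset[k]$, the \emph{flattening} $T_I$ is the matrix obtained by grouping the factors in $I$ and the factors in $I^c=[k]\setminus I$. The tensor is \emph{concise} if $\rk T_{\{i\}}=n_i$ for all $i$. Every tensor is equivalent to a concise one.

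Put $c_k=k/(k-1)^{(k-1)/k}=2^{h(1/k)}$, where $h$ is the binary entropy function. These numbers decrease from $c_2=2$ towards $1$. The main theorem of \cite{CGZ} says that a nonzero tensor has $\aQ(T)=1$ if some flattening has rank one, and $\aQ(T)\ge c_k$ otherwise.

\subsection{A gap that grows with the flattening ranks}

Define
\[
\gamma_k=\begin{cases}k-1&\text{if }k\le15,\\ k+\lfloor k/4\rfloor-3&\text{if }k\ge16.\end{cases}
\]
Note that $\gamma_k<\frac54(k-1)$. The following is our main result.

\begin{theorem}[Growing gap]\label{th:main}
Let $n\ge2$. For every $T\in\bbK^{n_1}\ootimes\bbK^{n_k}$, at least one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $T$ has a flattening of rank less than $n$;
\item $\aQ(T)\ge n^{1/\gamma_k}$.
\end{enumerate}
\end{theorem}

To describe how sharp this is, let $q_k(n)$ be the infimum of $\aQ(T)$ over all $k$-tensors whose flattenings all have rank at least $n$. The theorem of \cite{CGZ} is the equality $q_k(2)=c_k$.

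\begin{theorem}\label{th:sharp}
For all $k\ge3$ and $n\ge2$,
\[
n^{1/\gamma_k}\le q_k(n)\le c_{k-1}(n-1)^{1/(k-1)}.
\]
In particular, $n^{1/(k-1)}\le q_k(n)<2n^{1/(k-1)}$ for $k\le15$.
\end{theorem}

The lower bound exceeds $c_k$ as soon as $n\ge(3k)^{5/4}$. For $k\ge16$ we do not obtain the optimal exponent; Theorem~\ref{th:sharp} determines it up to a factor of $5/4$.

\subsection{The exact gap for large concise tensors}

Theorem~\ref{th:main} requires all flattenings to be large. If only some of them are, the asymptotic subrank can remain bounded, but the gap still widens. In this situation we find the optimal constant for every order.

\begin{theorem}\label{th:partial}
For every $k\ge4$ there is a number $n_0(k)$ with the following property. Let $2\le r\le k/2$, and let $T$ be a $k$-tensor with $\rk T_I\ge n_0(k)$ whenever $1\le|I|<r$. Then exactly one of the following holds:
\begin{enumerate}[\upshape(a)]
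\item $T$ has a flattening of rank one, and $\aQ(T)=1$;
\item $\aQ(T)\ge c_{\lfloor k/r\rfloor}$.
\end{enumerate}
The constant in {\upshape(b)} is attained, however large $n_0(k)$ is chosen.
\end{theorem}

The case $r=2$ gives the following.

\begin{corollary}\label{cor:concise}
Let $k\ge4$ and $n\ge n_0(k)$. The smallest value above $1$ of the asymptotic subrank on concise tensors in $(\bbK^n)^{\otimes k}$ is $c_{\lfloor k/2\rfloor}$.
\end{corollary}

\subsection{Gaps for normalized monotones}

A \emph{normalized monotone} is a function $f$ on $k$-tensors that is monotone under $\ge$ and takes the value $m$ at $\sum_{x=1}^me_x\ootimes e_x$. Slice rank and partition rank are examples. Every such function satisfies $f\ge\Q$, so our theorems have the following immediate consequence.

\begin{corollary}
Let $f$ be a normalized monotone. In case {\upshape(b)} of Theorem~\ref{th:main} we have $f(T^{\boxtimes N})\ge n^{N/\gamma_k-o(N)}$. In case {\upshape(b)} of Theorem~\ref{th:partial} we have $f(T^{\boxtimes N})\ge c_{\lfloor k/r\rfloor}^{N-o(N)}$.
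\end{corollary}

\subsection{Distances between tensor factors}

The proof in \cite{CGZ} degenerates $T$ to one fixed tensor. For Theorem~\ref{th:main} we use Strassen's duality instead, which reduces the problem to bounding $F(T)$ for each spectral point $F$.

A spectral point assigns a cost $\phi(A)$ to a diagonal tensor on a set $A$ of factors, with $\phi([k])=1$. The costs of pairs define a distance between the factors. Put $g=\log_nF(T)$. We show that every flattening of rank at least $n$ yields two probability distributions, one on each side of the flattening, whose average distances to any given factor differ by at most $g$. The rest of the proof is combinatorial. We merge the factors into larger and larger groups at total cost at most $\gamma_kg$, and conclude that $g\ge1/\gamma_k$.

Theorem~\ref{th:partial} is proved by an explicit degeneration.

\subsection{Related work}

\paragraph{Lower bounds from flattening ranks.}
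Gesmundo and Zuiddam \cite{GZ} proved that $q_3(3)\approx2.68$. Bri\"et, Christandl, Leigh, Shpilka and Zuiddam \cite{BCLSZ} proved that $q_3(n)\ge n^{1/3}$. They compared this with Strassen's null algebra \cite{Str91}, whose higher-order version gives our upper bound. For general $k$, Christandl, Hoeberechts, Nieuwboer, Vrana and Zuiddam \cite{CHNVZ} bounded flattening ranks in terms of the ranks of matrix restrictions (Lemma~\ref{lem:pairs} below). Applied along a spanning tree, their inequality gives $q_k(n)\ge n^{4/(k^2(k-1))}$.

\paragraph{Entanglement distillation.}
Proposition~\ref{prop:transport} is an algebraic relative of state merging \cite{HOW} and entanglement combing \cite{YE}. Streltsov, Meignant and Eisert \cite{SME} used those protocols to bound multipartite conversion rates. Vrana and Christandl \cite{VC} computed the asymptotic subrank of products of diagonal tensors on subsets of the factors.

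\paragraph{Submodularity and connectivity.}
The inequalities in Lemma~\ref{lem:submod} are not new; see for example their use in \cite[Section~3.1]{QRG}. We include a proof over every algebraically closed field. It combines roots of unity with quadratic weights, an idea we take from the separation step in the proof of $\omega\le9/4$ \cite{OAI}. Lemma~\ref{lem:root} is in the spirit of Mader's work on digraphs of large outdegree \cite{Mad}.

\section{Spectral points, partial unit tensors, distances}\label{sec:basic}

Flattening ranks and the asymptotic subrank are invariant under field extension \cite[Theorem~3.10]{Str88}. We therefore assume from now on that $\bbK$ is algebraically closed.

A \emph{spectral point} is a function $F$ from $k$-tensors to $\mathbb R_{\ge0}$ that is additive under direct sums, multiplicative under $\boxtimes$, monotone under $\ge$, and equal to $1$ at $e_1\ootimes e_1$.

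\begin{theorem}[Strassen {\cite[Theorem~3.8]{Str88}}; see also \cite{WZ}]\label{th:duality}
For every $k$-tensor $T$, the number $\aQ(T)$ is the minimum of $F(T)$ over all spectral points $F$.
\end{theorem}

We write $T\unrhd S$, and say that $T$ \emph{degenerates} to $S$, if $(\pi_1(\eps)\ootimes\pi_k(\eps))T=S+O(\eps)$ for matrices $\pi_i(\eps)$ of Laurent polynomials. By interpolation, $S^{\boxtimes N}$ is then a restriction of a direct sum of $O(N)$ copies of $T^{\boxtimes N}$. Hence spectral points, and with them $\aQ$, are monotone under degeneration.

\begin{definition}
For a nonempty set $A\subseteq[k]$, the \emph{partial unit tensor} $\un_{A,m}$ is the $k$-tensor $\sum_{x=1}^m\bigotimes_{i\in A}e_x$, in which the factors outside $A$ are one-dimensional.
\end{definition}

We will use two elementary restrictions. If $A\cap B\neq\emptyset$, then $\un_{A,m}\boxtimes\un_{B,m}\ge\un_{A\cup B,m}$, because a common factor can force the two indices to agree. Also, if the $i$-th factor of a tensor has the form $V\otimes\bbK^d$, then contracting $\bbK^d$ with one end of $\un_{\{i,z\},d}$ transfers this copy of $\bbK^d$ to the $z$-th factor. We call this \emph{moving} $\bbK^d$ from $i$ to $z$.

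Fix a spectral point $F$. The function $m\mapsto F(\un_{A,m})$ is completely multiplicative and nondecreasing, so
\[
F(\un_{A,m})=m^{\phi(A)}
\]
for some $\phi(A)\ge0$. The function $\phi$ is monotone under inclusion, vanishes on singletons, and satisfies $\phi([k])=1$. We call $p(i,j)=\phi(\{i,j\})\in[0,1]$ the \emph{distance} between $i$ and $j$.

\begin{lemma}\label{lem:submod}
The function $\phi$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item If $A\cap B\ne\emptyset$, then $\phi(A\cup B)+\phi(A\cap B)\le\phi(A)+\phi(B)$. In particular, $p$ satisfies the triangle inequality.
\item For all $a,b,c,d\in[k]$, not necessarily distinct,
\[
2\phi(\{a,b,c,d\})\le p(a,b)+p(b,c)+p(c,d)+p(d,a).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $J=A\cap B$ and $L=B\setminus A$, and fix $o\in J$. Give every factor $i\in A\cup B$ an index $x_i\in[m]$, and every factor $j\in J$ a second index $y_j\in[m]$. Let $U$ be the tensor whose entry is $1$ if
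\begin{equation}\label{eq:support}
x_i=x_o\ \text{ for all }i\in A\qquad\text{and}\qquad\sum_{l\in L}(x_l-x_o)+\sum_{j\in J}(y_j-y_o)=0,
\end{equation}
and $0$ otherwise.

The indicator of the first condition is a restriction of $\un_{A,m}$. The second condition has the form $\sum_{i\in B}\ell_i=0$, where the integer $\ell_i$ depends only on the indices of factor $i$, and $|\sum_i\ell_i|<km$. Choose $M\in\{km,km+1\}$ nonzero in $\bbK$, and a primitive $M$-th root of unity $\zeta$. The indicator of the second condition equals $M^{-1}\sum_{t=1}^M\prod_{i\in B}\zeta^{t\ell_i}$, which is a restriction of $\un_{B,M}$. An entrywise product is a restriction of the Kronecker product, so $\un_{A,m}\boxtimes\un_{B,M}\ge U$.

On the support \eqref{eq:support} we have
\[
\sum_{l\in L}(x_l-x_o)^2=\sum_{l\in L}x_l^2-|L|x_o^2+2\sum_{j\in J}x_jy_j-2|J|x_oy_o.
\]
Each term on the right depends on a single factor. Scaling the basis vectors by the corresponding powers of $\eps$ thus degenerates $U$ to the part in which all $x_i$ are equal. On that part $\sum_{j\in J}(y_j-y_o)=0$, so
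\[
\sum_{j\in J}(y_j-y_o)^2=\sum_{j\in J}y_j^2-|J|y_o^2.
\]
A second degeneration therefore makes all $y_j$ equal. The result is $\un_{A\cup B,m}\boxtimes\un_{J,m}$. Hence
\[
m^{\phi(A\cup B)+\phi(J)}\le m^{\phi(A)}(km+1)^{\phi(B)},
\]
and we let $m\to\infty$.

(ii) For distinct $a,b,c$, the product $\un_{\{a,b\},m}\boxtimes\un_{\{b,c\},m}\boxtimes\un_{\{c,a\},m}$ is the $m\times m$ matrix multiplication tensor. It degenerates to $\un_{\{a,b,c\},\lceil3m^2/4\rceil}$ \cite[Theorem~6.6]{Str87}. Hence
\[
2\phi(\{a,b,c\})\le p(a,b)+p(b,c)+p(c,a).
\]
This also holds, with equality, when two of the three points coincide. By (i) and monotonicity, $\phi(\{a,b,c,d\})\le\phi(\{a,b,c\})+\phi(\{a,c,d\})-p(a,c)$. The claim follows.
\end{proof}

For disjoint nonempty sets $A,B\subseteq[k]$, define the \emph{cost of merging} them as
\[
\kappa(A,B)=\phi(A\cup B)-\phi(A)-\phi(B).
\]
This number may be negative.

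\begin{lemma}\label{lem:kappa}
Let $A,B\subseteq[k]$ be disjoint and nonempty.
\begin{enumerate}[\upshape(i)]
\item If $A'\subseteq A$ and $B'\subseteq B$ are nonempty, then $\kappa(A,B)\le\kappa(A',B')$.
\item If $z,x\in A$ and $w,u\in B$, then $2\kappa(A,B)\le p(z,u)-p(z,x)+p(w,x)-p(w,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:submod}(i), applied to $A$ and $A'\cup B$, gives $\kappa(A,B)\le\kappa(A',B)$. The same argument on the other side proves (i). For (ii), take $A'=\{z,x\}$ and $B'=\{w,u\}$, and apply Lemma~\ref{lem:submod}(ii) to $z,x,w,u$.
\end{proof}

\section{Large flattenings and Grassmannians}\label{sec:transport}

In this section we turn a flattening of large rank into inequalities between distances. For a nonnegative measure $\mu$ on $[k]$, write $p(z,\mu)=\sum_i\mu(i)p(z,i)$. We write $\nu|_X$ for the restriction of a measure $\nu$ to a set $X$, without normalization.

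\begin{proposition}\label{prop:transport}
Suppose that $\rk T_I\ge n\ge2$, and put $g=\log_nF(T)$. There is a probability distribution $\nu$ on $I^c$ with the following property. For every $X\subseteq I^c$ there is a nonnegative measure $\mu_X$ on $I$, of total mass $\nu(X)$, such that
\[
\bigl|p(z,\nu|_X)-p(z,\mu_X)\bigr|\le g\qquad\text{for all }z\in[k].
\]
\end{proposition}

The proof needs two lemmas. We say that $S\in\bbK^{d_1}\ootimes\bbK^{d_k}$ is \emph{full on} a nonempty proper subset $A\subset[k]$ if $\rk S_A=\prod_{i\in A}d_i$. The first lemma says that fullness can be arranged at a small loss of rank. Its proof is the usual argument for generic initial ideals.

\begin{lemma}\label{lem:box}
Let $\rk S_A=R\ge1$. By applying surjective linear maps to the factors in $A$, one can obtain from $S$ a tensor $S'$ that is full on $A$ and satisfies $R/(1+\ln R)^k\le\rk S'_A\le R$.
\end{lemma}

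\begin{proof}
Let $E\subseteq\bigotimes_{i\in A}\bbK^{d_i}$ be the image of the flattening, regarded as a point of the Grassmannian of $R$-planes. By Borel's fixed point theorem, the closure of its orbit under $\prod_{i\in A}\GL_{d_i}$ contains a point $E_0$ fixed by all tuples of invertible upper triangular matrices.

Since $E_0$ is fixed by the diagonal matrices, it is spanned by standard basis tensors. Let $D\subseteq\prod_{i\in A}[d_i]$ be the set of their indices, so $|D|=R$. Since $E_0$ is fixed by the unipotent matrices, $D$ is closed under decreasing any coordinate.

Choose $(b_i)\in D$ for which $b=\prod_ib_i$ is largest. Then $\prod_i[b_i]\subseteq D$, so $b\le R$. The number of $|A|$-tuples of positive integers with product at most $b$ is at most $b(1+\ln b)^{|A|-1}$. Hence $R\le b(1+\ln R)^k$.

The coordinate projection onto $\bigotimes_{i\in A}\bbK^{b_i}$ is surjective on $E_0$. This is an open condition on the Grassmannian, so it also holds at some point of the orbit of $E$. Composing the corresponding group element with the coordinate projections gives the required maps.
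\end{proof}

The second lemma says that a full tensor converts identity matrices attached to one side of the flattening into identity matrices attached to the other side.

\begin{lemma}\label{lem:move}
If $S\in\bbK^{d_1}\ootimes\bbK^{d_k}$ is full on $A$, then for every $z\in[k]$,
\[
F(S)\prod_{j\notin A}d_j^{\,p(z,j)}\ge\prod_{i\in A}d_i^{\,p(z,i)}.
\]
\end{lemma}

\begin{proof}
Use the tensors $\un_{\{z,j\},d_j}$ to move all the spaces $\bbK^{d_j}$ with $j\notin A$ to the factor $z$. Since $S$ is full on $A$, a linear map on their tensor product turns $S_A$ into the identity matrix of $\bigotimes_{i\in A}\bbK^{d_i}$. This map now acts within the factor $z$.

The resulting tensor is the Kronecker product of the tensors $\un_{\{z,i\},d_i}$ for $i\in A\setminus\{z\}$. If $z\in A$, there is in addition a fixed vector in the factor $z$, which we discard. Now apply $F$, and recall that $p(z,z)=0$.
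\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transport}]
Put $R=\rk T_I$. For $N\ge1$, let $\Lambda=(1+N\ln R)^k$. By Lemma~\ref{lem:box}, there is a restriction of $T^{\boxtimes N}$ that is full on $I^c$, with dimensions $d_j$ for $j\in I^c$ satisfying
\[
R^N/\Lambda\le\prod_{j\in I^c}d_j\le R^N.
\]

Fix $X\subseteq I^c$, and project every factor in $I^c\setminus X$ onto $\bbK$. The tensor remains full on $I^c$, and its flattening now has rank $D=\prod_{j\in X}d_j$.

Apply Lemma~\ref{lem:box} to the factors in $I$. This gives a tensor $S'$ that is full on $I$, with dimensions $d_i^X$ for $i\in I$ satisfying $D/\Lambda\le\prod_{i\in I}d_i^X\le D$. Apply the lemma once more, to the factors of $S'$ in $I^c$. This gives a tensor $S''$ that is full on $I^c$, with dimensions $d_j'\le d_j$ for $j\in X$ satisfying $\prod_{j\in X}d_j'\ge D/\Lambda^2$.

Both $S'$ and $S''$ are restrictions of $T^{\boxtimes N}$. Lemma~\ref{lem:move} and the bounds $0\le p\le1$ give
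\begin{align*}
F(T)^N\prod_{j\in X}d_j^{\,p(z,j)}&\ge\prod_{i\in I}(d_i^X)^{p(z,i)},\\
F(T)^N\prod_{i\in I}(d_i^X)^{p(z,i)}&\ge\prod_{j\in X}(d'_j)^{p(z,j)}\ge\Lambda^{-2}\prod_{j\in X}d_j^{\,p(z,j)}.
\end{align*}

Pass to a subsequence of values of $N$ along which all the numbers $\frac1N\log_Rd_j$ and $\frac1N\log_Rd_i^X$ converge. Call the limits $\nu(j)$ and $\mu_X(i)$. Since $\log\Lambda=o(N)$, the measure $\nu$ has mass $1$ and $\mu_X$ has mass $\nu(X)$. The two inequalities become
\[
|p(z,\nu|_X)-p(z,\mu_X)|\le\log_RF(T).
\]
The right-hand side is at most $g$, because $R\ge n$ and $F(T)\ge1$.
\end{proof}

\section{Merging groups of factors}\label{sec:merge}

Throughout this section, all flattenings of $T$ have rank at least $n\ge2$, and $g=\log_nF(T)$. For each nonempty proper subset $I\subset[k]$ we fix a distribution $\nu_I$ on $I^c$ as in Proposition~\ref{prop:transport}. Our goal is the following.

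\begin{theorem}\label{th:merge}
We have $\phi([k])\le\gamma_k\,g$.
\end{theorem}

We call a set $C\subseteq[k]$ \emph{cheap} if $\phi(C)\le(|C|-1)g$. We first partition $[k]$ into few cheap sets, and then merge the parts.

\begin{lemma}\label{lem:four}
Either $[k]$ is cheap, or it has a partition into cheap sets of size at least four.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph on $[k]$ whose edges are the pairs at distance at most $g$. Proposition~\ref{prop:transport}, with $I=\{i\}$, $X=I^c$ and $z=i$, gives $p(i,\nu_{\{i\}})\le g$. So $\Gamma$ has no isolated vertex. Applying Lemma~\ref{lem:submod}(i) along a spanning tree shows that every component of $\Gamma$ is cheap. We may therefore assume that $\Gamma$ is disconnected.

Call a component $C$ \emph{small} if $|C|\le3$. We claim that for each small component there is a point $u_C\notin C$ with
\begin{equation}\label{eq:small}
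\phi(C\cup\{u_C\})\le|C|\,g.
\end{equation}
Write $C=\{a,b,c\}$, with $b=a$ if $|C|=2$, in such a way that
\[
\ell\coloneqq p(a,b)+p(b,c)\le(|C|-1)g.
\]
By the triangle inequality, $p(a,x)+p(c,x)\le\ell$ for all $x\in C$. Apply Proposition~\ref{prop:transport} with $I=C$ and $X=C^c$, once with $z=a$ and once with $z=c$. Adding the results gives $p(a,\nu_C)+p(c,\nu_C)\le\ell+2g$. So some $u_C\notin C$ satisfies $p(a,u_C)+p(c,u_C)\le\ell+2g$. By Lemma~\ref{lem:submod}(ii), $\phi(C\cup\{u_C\})\le\ell+g$, which proves \eqref{eq:small}.

Draw an arc from each small component $C$ to the component containing $u_C$. A weakly connected piece of the resulting digraph is of one of two kinds. It may be a tree directed towards a component of size at least four. Otherwise it consists of at least two small components and has exactly one cycle, and deleting an arc of that cycle leaves a tree directed towards a root. In both cases the piece covers at least four points of $[k]$.

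It remains to see that the union of the components in a piece is cheap. Start from the root, which is cheap, and add each other component $C$ after the one containing $u_C$. By \eqref{eq:small} and Lemma~\ref{lem:submod}(i), this step increases $\phi$ by at most $|C|g$.
\end{proof}

To merge larger sets we use Proposition~\ref{prop:transport} with one point on each side of the flattening. Write $t_+=\max(t,0)$.

\begin{lemma}\label{lem:average}
For every nonempty proper subset $I\subset[k]$ and every $w\notin I$,
\[
\sum_{u\notin I}\nu_I(u)\,\kappa(I,\{u,w\})_+\le g.
\]
\end{lemma}

\begin{proof}
Put $\nu=\nu_I$ and $X=\{u\notin I:\kappa(I,\{u,w\})>0\}$. We may assume that $\nu(X)>0$. Fix $z\in I$. Apply Lemma~\ref{lem:kappa}(ii) with $A=I$ and $B=\{u,w\}$, multiply by $\mu_X(x)\nu(u)/\nu(X)$, and sum over $x\in I$ and $u\in X$. This gives
\[
2\sum_{u\in X}\nu(u)\,\kappa(I,\{u,w\})\le\bigl(p(z,\nu|_X)-p(z,\mu_X)\bigr)+\bigl(p(w,\mu_X)-p(w,\nu|_X)\bigr)\le2g.\qedhere
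\]
\end{proof}

\begin{lemma}\label{lem:three}
If $C_1,\dots,C_s$ is a partition of $[k]$ with $s\le3$, then $\phi([k])\le\sum_t\phi(C_t)+(s-1)g$.
\end{lemma}

\begin{proof}
The case $s=1$ is trivial. For $s=2$, Lemmas~\ref{lem:kappa}(i) and~\ref{lem:average} give $\kappa(C_1,C_2)\le g$.

Let $s=3$. Number the parts so that $\kappa(C_2,C_3)$ is the smallest of the three pairwise costs. After exchanging $C_2$ and $C_3$ if necessary, $a\coloneqq\nu_{C_1}(C_2)\ge1/2$. Apply Lemma~\ref{lem:average} with $I=C_1$ and $w\in C_2$. Using Lemma~\ref{lem:kappa}(i) in the first two steps, we get
\begin{align*}
g&\ge a\,\kappa(C_1,C_2)+(1-a)\,\kappa(C_1,C_2\cup C_3)\\
&\ge\tfrac12\kappa(C_1,C_2)+\tfrac12\kappa(C_1,C_2\cup C_3)\\
&\ge\tfrac12\kappa(C_2,C_3)+\tfrac12\kappa(C_1,C_2\cup C_3)
=\tfrac12\Bigl(\phi([k])-\sum_t\phi(C_t)\Bigr).\qedhere
\end{align*}
\end{proof}

For more than three parts we need two facts about weighted digraphs. Given nonnegative weights $P_{tu}$, write $P(A,B)=\sum_{t\in A,\,u\in B}P_{tu}$. An \emph{arborescence with root} $v$ is a spanning tree whose arcs are all directed towards $v$.

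\begin{lemma}[Edmonds \cite{Edm}; see {\cite[Chapter~52]{Sch}}]\label{lem:edmonds}
Let $J$ be a finite set, let $v\in J$, and let $\lambda>0$. Suppose that $P(A,J\setminus A)\ge\lambda$ for every nonempty $A\subseteq J\setminus\{v\}$. Then, for any nonnegative arc costs $\omega_{tu}$, some arborescence on $J$ with root $v$ has cost at most $\lambda^{-1}\sum_{t\in J\setminus\{v\}}\sum_{u\in J\setminus\{t\}}P_{tu}\,\omega_{tu}$.
\end{lemma}

\begin{lemma}\label{lem:root}
Let $P$ be a nonnegative $s\times s$ matrix with zero diagonal and all row sums equal to $1$. There are a set $J\subseteq[s]$ with $|J|\ge2$ and a point $v\in J$ such that $\delta\coloneqq P(J,[s]\setminus J)<1$ and
\[
P(A,J\setminus A)\ge1-\delta/2\qquad\text{for every nonempty }A\subseteq J\setminus\{v\}.
\]
\end{lemma}

\begin{proof}
Let $J$ be a minimal nonempty set with $P(J,[s]\setminus J)<1$. The set $[s]$ has this property and singletons do not, so $J$ exists and $|J|\ge2$.

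Suppose that no $v\in J$ works. Then every point of $J$ lies in a proper subset $B\subset J$ with $P(J\setminus B,B)<1-\delta/2$. Choose a minimal cover $B_1,\dots,B_m$ of $J$ by such sets. Then $m\ge2$. The sets $D_i=B_i\setminus\bigcup_{j\ne i}B_j$ are disjoint nonempty proper subsets of $J$. By the minimality of $J$, the arcs leaving each $D_i$ have total weight at least $1$.

An arc leaving $D_i$ either leaves $J$, or ends in some $B_j$ with $j\ne i$. In the second case it starts in $J\setminus B_j$. Hence
\[
m\le\delta+\sum_{j=1}^mP(J\setminus B_j,B_j)<\delta+m(1-\delta/2)\le m,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:many}
If $C_1,\dots,C_s$ is a partition of $[k]$ with $s\ge2$, then $\phi([k])\le\sum_t\phi(C_t)+(2s-3)g$.
\end{lemma}

\begin{proof}
We use induction on $s$. Apply Lemma~\ref{lem:root} to $P_{tu}=\nu_{C_t}(C_u)$, obtaining $J$, $v$ and $\delta$. For $t\in J\setminus\{v\}$ and $u\in J\setminus\{t\}$, put $\omega_{tu}=\kappa(C_t,C_u\cup C_v)_+$. Lemma~\ref{lem:average}, with $I=C_t$ and $w\in C_v$, together with Lemma~\ref{lem:kappa}(i), gives $\sum_uP_{tu}\omega_{tu}\le g$. By Lemma~\ref{lem:edmonds}, there is an arborescence on $J$ with root $v$ and cost at most $(|J|-1)g/(1-\delta/2)$.

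Start from $C_v$ and add the parts $C_t$ with $t\in J\setminus\{v\}$ one at a time, each after its parent $C_u$. When $C_t$ is added, the current union contains $C_u\cup C_v$. By Lemma~\ref{lem:kappa}(i), the cost of this merge is at most $\omega_{tu}$. Therefore
\[
\phi\Bigl(\bigcup_{t\in J}C_t\Bigr)\le\sum_{t\in J}\phi(C_t)+\frac{|J|-1}{1-\delta/2}\,g.
\]

If $J=[s]$, then $\delta=0$, and we are done because $s-1\le2s-3$. This includes the case $s=2$. Otherwise, replace the parts indexed by $J$ by their union, at cost at most $2(|J|-1)g$. The new partition has $s'=s-|J|+1\ge2$ parts. By induction the total cost is at most $\bigl(2(|J|-1)+2s'-3\bigr)g=(2s-3)g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:merge}]
If $[k]$ is cheap, we are done, since $\gamma_k\ge k-1$. Otherwise Lemma~\ref{lem:four} gives a partition into $s$ cheap sets with $2\le s\le\lfloor k/4\rfloor$. It satisfies $\sum_t\phi(C_t)\le(k-s)g$.

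If $k\le15$, then $s\le3$, and Lemma~\ref{lem:three} gives $\phi([k])\le(k-1)g$. If $k\ge16$, then Lemma~\ref{lem:many} gives $\phi([k])\le(k+s-3)g\le\gamma_kg$.
\end{proof}

\section{A gap that grows with the flattening ranks}

We can now deduce the first two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that all flattenings of $T$ have rank at least $n$. For every spectral point $F$, Theorem~\ref{th:merge} gives
\[
1=\phi([k])\le\gamma_k\log_nF(T).
\]
By Theorem~\ref{th:duality}, $\aQ(T)\ge n^{1/\gamma_k}$.
\end{proof}

In the rest of the paper we write tensors as multilinear forms. We will use the standard estimate $\sum_{i\le N/s}\binom Ni\le c_s^N$, valid for $s\ge2$.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Only the upper bound remains. Give the $j$-th factor the $n$ variables $t_j,y_{j,1},\dots,y_{j,n-1}$, and let
\[
T=t_1t_2\cdots t_k+\sum_{j=2}^k\sum_{\alpha=1}^{n-1}y_{1,\alpha}\,y_{j,\alpha}\prod_{l\ne1,j}t_l.
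\]
For any $j\ge2$, setting $t_l=1$ and $y_{l,\alpha}=0$ for all $l\ne1,j$ leaves a matrix of rank $n$ between the factors $1$ and $j$. Every flattening separates $1$ from some $j$, so it has rank at least $n$.

A variable of $T^{\boxtimes N}$ is a word of $N$ variables of $T$. Each monomial of $T$ has a $y$-variable in at most one of the factors $2,\dots,k$. So every monomial of $T^{\boxtimes N}$ contains, in some factor $j\ge2$, a word with at most $N/(k-1)$ letters of type $y$. The slice rank of $T^{\boxtimes N}$ is therefore at most
\[
(k-1)\sum_{i\le N/(k-1)}\binom Ni(n-1)^i\le(k-1)\Bigl(c_{k-1}(n-1)^{1/(k-1)}\Bigr)^N.
\]
The subrank is at most the slice rank \cite{Tao}, and the bound follows.
\end{proof}

\section{The exact gap for large concise tensors}

In this section we prove Theorem~\ref{th:partial}. We use two known results. Let $\Q_{ij}(T)$ be the largest rank of a bilinear form obtained from $T$ by fixing its arguments in all factors other than $i$ and $j$. Let $\w_s=\sum_{i=1}^sy_i\prod_{l\ne i}t_l$ be the W-tensor of order $s$.

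\begin{lemma}[{\cite[Theorem~1.6]{CHNVZ}}]\label{lem:pairs}
Over an infinite field, $\rk T_I\le\prod_{i\in I,\,j\notin I}\Q_{ij}(T)$.
\end{lemma}

\begin{lemma}[\cite{Str91,CVZ}]\label{lem:w}
For every $s\ge2$ we have $\aQ(\w_s)=c_s$.
\end{lemma}

For a forest $E$ on the vertex set $[k]$ and an integer $m\ge1$, define
\[
G_{E,m}=\sum_{e=\{i,j\}\in E}\ \sum_{\alpha=1}^my_{i,e,\alpha}\,y_{j,e,\alpha}\prod_{l\ne i,j}t_l.
\]
This tensor plays the role that the W-tensor plays in \cite{CGZ}.

\begin{proposition}\label{prop:degen}
Suppose that $T$ has no flattening of rank one. Let $E$ be a nonempty forest with $\Q_{ij}(T)\ge4km+2$ for all $\{i,j\}\in E$. Then $T\unrhd G_{E,m}$.
\end{proposition}

\begin{proof}
The polynomial $T(x_1,\dots,x_k)$ is irreducible. Indeed, its factors are homogeneous in each $x_i$, so a nontrivial factorization would give a flattening of rank one.

For $e=\{i,j\}\in E$, regard $T$ as a bilinear form in $x_i,x_j$, and choose a minor $\Delta_e$ of size $4km+2$ that is a nonzero polynomial in the other arguments. Since $\Delta_e$ does not involve $x_i$, it is not divisible by $T$. Hence $T$ does not divide $\prod_e\Delta_e$. By the Nullstellensatz, there is a point $a=(a_1,\dots,a_k)$ with $T(a)=0$ and $\Delta_e(a)\ne0$ for all $e\in E$.

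Let $H_i$ be the kernel of the linear form $T(a_1,\dots,a_{i-1},\,\cdot\,,a_{i+1},\dots,a_k)$. Substitute $x_i=t_ia_i+\eps y_i$ with $y_i\in H_i$. The terms of order $0$ and $1$ in $\eps$ vanish, so
\[
T\unrhd\sum_{i<j}B_{ij}(y_i,y_j)\prod_{l\ne i,j}t_l.
\]
Here $B_{ij}$ is the form on $H_i\times H_j$ obtained by fixing the other arguments at $a$. It has rank at least $4km$ whenever $\{i,j\}\in E$.

Now go through the pairs $(e,\alpha)$ with $e=\{i,j\}\in E$ and $\alpha\in[m]$. For each pair, choose $v_{i,e,\alpha}\in H_i$ and $v_{j,e,\alpha}\in H_j$ with $B_{ij}(v_{i,e,\alpha},v_{j,e,\alpha})=1$. We require each new vector to be orthogonal, under the appropriate form $B$, to all vectors chosen in other factors at earlier steps. This imposes fewer than $2km$ linear conditions on each of $H_i$ and $H_j$. So $B_{ij}$ remains nonzero on the allowed subspaces, and the choice is possible.

Substituting $y_i=\sum_{e\ni i}\sum_\alpha y_{i,e,\alpha}v_{i,e,\alpha}$ gives $G_{E,m}$.
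\end{proof}

\begin{proposition}\label{prop:forest}
Let $E$ be a forest on $[k]$ with $s\ge2$ components and no isolated vertex. Let $m=(2k^k)^{k^2}$. Then $\aQ(G_{E,m})\ge c_s$.
\end{proposition}

\begin{proof}
Let $C_1,\dots,C_s$ be the components, and let $N=k^2N'$. The monomials of $G_{E,m}^{\boxtimes N}$ correspond to words of $N$ pairs $(e,\alpha)$. The variable at either end of an edge $e$ records the positions at which $e$ occurs, and the values of $\alpha$ there.

By setting variables to zero, we may thus keep exactly the words in which every edge occurs at least $N'$ times, with $\alpha=1$ at all but its first $N'$ occurrences. The resulting tensor is the Kronecker product of a tensor $Y$ and the tensors $\un_{e,m^{N'}}$ for $e\in E$. Here $Y$ is the part of $G_{E,1}^{\boxtimes N}$ in which every edge occurs at least $N'$ times. Its factors have dimension at most $k^N$. Moreover,
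\[
\un_{e,m^{N'}}=\un_{e,k^N}^{\boxtimes k}\boxtimes\un_{e,2^N}.
\]

Choose a root in each component. Use the copies of $\un_{e,k^N}$ to move every factor of $Y$ along the forest to its root. A variable at the root of $C_t$ now consists of a set $A_t\subseteq[N]$ and a labelling of $A_t$ by edges of $C_t$. For each set with $|A_t|\ge(|C_t|-1)N'$, keep one labelling that uses every edge of $C_t$ at least $N'$ times. Set all other variables to zero.

What remains on the $s$ roots is $\w_s^{\boxtimes N}$ with some variables set to zero. These variables correspond to sets of size less than $N/k$, so there are at most $sc_k^N$ of them.

Setting one variable to zero lowers the subrank by at most one. Indeed, it confines one argument of a diagonal form of size $q$ to a subspace of codimension at most one. This subspace projects onto some $q-1$ of the coordinates, and we can set the remaining coordinate to zero in another factor.

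By Lemma~\ref{lem:w} and the inequality $c_k<c_s$, the roots therefore obtain a diagonal tensor of size at least
\[
\Q(\w_s^{\boxtimes N})-sc_k^N=c_s^{N-o(N)}.
\]
Its size is at most $2^N$, so the unused tensors $\un_{e,2^N}$ extend it to all $k$ factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:partial} and Corollary~\ref{cor:concise}]
Put $m=(2k^k)^{k^2}$, $\rho=4km+2$ and $n_0(k)=\rho^{k^2}$. A flattening of rank one gives $\aQ(T)=1$, so suppose that there is none.

Join $i$ and $j$ by an edge if $\Q_{ij}(T)\ge\rho$. By Lemma~\ref{lem:pairs}, an edge leaves every set $I$ with $1\le|I|<r$. So every component of this graph has at least $r$ vertices, and the number of components is $s\le\lfloor k/r\rfloor$. Let $E$ consist of a spanning tree of each component.

If $s=1$, then $T^{\boxtimes(k-1)}$ restricts to the product of the tensors $\un_{e,\rho}$ for $e\in E$, and hence to $\un_{[k],\rho}$. Thus $\aQ(T)\ge\rho^{1/(k-1)}\ge2\ge c_{\lfloor k/r\rfloor}$. If $s\ge2$, Propositions~\ref{prop:degen} and~\ref{prop:forest} give $\aQ(T)\ge c_s\ge c_{\lfloor k/r\rfloor}$.

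To see that the constant is attained, let $s=\lfloor k/r\rfloor$, and partition $[k]$ into sets $C_1,\dots,C_s$ of size at least $r$. For $n\ge n_0(k)$, let
\[
T=\sum_{a=1}^s\ \sum_{\alpha=1}^{n-1}\ \prod_{i\in C_a}y_{i,\alpha}\prod_{l\notin C_a}t_l.
\]
This is a concise tensor in $(\bbK^n)^{\otimes k}$, defined over every field. Grouping the factors of each $C_a$ gives a tensor equivalent to $\w_s$. Hence $\aQ(T)\le c_s$, and every flattening that splits no $C_a$ has rank two.

Now consider a flattening that splits some $C_a$. In the factors outside $C_a$, set all $t_l$ to $1$, set $y_{l,1}=1$ on one other part, and set the remaining variables to zero. This leaves $\un_{C_a,n}$, so the flattening has rank at least $n$. Every set $I$ with $1\le|I|<r$ splits some $C_a$. So $T$ satisfies the hypothesis of the theorem, and $\aQ(T)=c_s$.
\end{proof}

\section{Open problems}

\begin{enumerate}
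\item Does $q_k(n)\ge n^{1/(k-1)}$ hold for $k\ge16$? It would suffice to replace $2s-3$ by $s-1$ in Lemma~\ref{lem:many}. We have proved this only for $s\le3$.
\item For $k\ge4$ and large $n$, is the upper bound $c_{k-1}(n-1)^{1/(k-1)}$ the exact value of $q_k(n)$?
\item The gap for concise tensors in $(\bbK^n)^{\otimes k}$ ends at $c_k$ when $n=2$, and at $c_{\lfloor k/2\rfloor}$ when $n\ge n_0(k)$. What happens in between? Our value of $n_0(k)$ is very large, and we have not tried to optimize it.
\end{enumerate}

\end{document}
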